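\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sA}{\mathcal{A}}
\newcommand{\sX}{\mathcal{X}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Fitt}{Fitt}
\swapnumbers
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exs}[thm]{Examples}
\numberwithin{equation}{section}

\begin{document}

\title[Solution varieties and quasi-homogeneous varieties]{Solution varieties and quasi-homogeneous varieties: a differential Galois correspondence for arbitrary models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Andr\'e classified the finitely generated differential subalgebras of a Picard--Vessiot \emph{algebra} by means of affine quasi-homogeneous varieties. We classify those of the Picard--Vessiot \emph{field}, and more generally all differential varieties whose function field embeds in it. Each of them is, in a unique way, an open subspace meeting every orbit in the fiber bundle attached to a quasi-homogeneous variety. We assume no splitting, normality or quasi-projectivity.

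The theorem also holds for strongly normal extensions, for iterative differential equations in any characteristic, and for difference equations. We deduce a criterion of good reduction, and a lifting theorem for algebraic relations between values of quotients of $E$-functions which satisfy a non-linear system.
\end{abstract}
\maketitle

\section*{Introduction}

Let $K$ be a differential field of characteristic $0$ whose field of constants $C$ is algebraically closed. A linear differential equation over $K$ has a Picard--Vessiot algebra $R'$, with quotient field $K'$, and a Galois group $G$. The differential fields between $K$ and $K'$ correspond to the closed subgroups of $G$. By a theorem of Andr\'e \cite[1.4.2]{A2}, the finitely generated differential subalgebras of $R'$ correspond to the affine quasi-homogeneous $G$-varieties.

Neither correspondence describes the finitely generated differential subalgebras of $K'$, that is, the algebras generated by solutions in $K'$ of \emph{non-linear} polynomial systems. Andr\'e points out an example in his introduction. If $y\ne0$ satisfies the Airy equation $y''=zy$, for which $G=SL_2$, then $u=y'/y$ lies outside $R'$. So does $w=1/y$, and
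\[ u'=z-u^2,\qquad w'=-uw. \]
The algebras $C[z,u]$ and $C[z,u,w]$ are not twisted forms of $G$-algebras. Their spectra are, however, \emph{open} in twisted forms of $\PP^1$ and of $\PP^2$ minus a point.

We prove that this is a general phenomenon: \emph{every differential variety whose function field embeds in $K'$ is open in the twisted form of a canonical quasi-homogeneous $G$-variety.} This extends Andr\'e's equivalence of categories to all quasi-homogeneous varieties.

Two generalizations of the affine correspondence were already available. Nagy and Szamuely \cite{NS} proved it in a tannakian setting which includes iterative differential equations and difference equations; their solution algebras are still subalgebras of $R'$. Noohi and Toma\v si\'c \cite{NT} obtained, for possibly non-linear $G$, an equivalence between quasi-projective $G$-schemes and those quasi-projective differential schemes which are \emph{split}, i.e.\ become constant on the torsor of solutions. Our hypothesis concerns the function field only, and the two examples above are not split. For projective differential varieties, splitting theorems go back to Buium \cite{Bu}.

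The new ingredient is a descent theorem (\ref{descent}): a differential variety dominated by an open part of a constant variety is itself open in a constant variety. It is akin to Weil's regularization of birational actions (cf.\ \cite{Kr}) and to the construction of embeddings by Luna and Vust \cite{LV}. The difference is that we are given only the derivations, and do not know beforehand that the Galois group or its Lie algebra preserves any local ring of our variety.

\section{Statement of the main results}

By a \emph{space} we mean a quasi-compact separated algebraic space, and by a \emph{variety} a space of finite type over a field or a finite product of fields. Algebraic spaces enter because a twisted form of a scheme need not be a scheme. \emph{Dominant} always means schematically dominant. Products without subscript are over $C$.

\subsection{The torsor of solutions (reminder, cf.\ \cite[\S2]{A2})}\label{setting}
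Let $R$ be a simple differential ring, or a simple generalized differential ring as in \cite{A2}, with algebraically closed field of constants $C$ of characteristic $0$. It is a domain; let $K$ be its quotient field. Fix a finitely generated differential $R$-module, with Picard--Vessiot algebra $R'$ and Galois group $G$. Then $R'$ is a simple differential domain, its quotient field $K'$ has constants $C$, and $\Sigma=\Spec R'$ is a right $G$-torsor over $R$.

A $G$-variety $Z$ over $C$ is \emph{quasi-homogeneous} if the orbit map $G\to Z$ of some $v\in Z(C)$ is dominant. We call such a $v$ a \emph{base point}. For any $G$-variety $Z$, put
\[ P(Z)=(\Sigma\times Z)/G,\qquad (\sigma,z)g=(\sigma g,g^{-1}z). \]
This is a fiber bundle over $\Spec R$ with fiber $Z$, and it inherits the derivations of $\Sigma$. It is a scheme if $Z$ embeds equivariantly in the projective space of a $G$-module. We call an open subspace of $P(Z)$ \emph{full} if it meets $P(D)$ for every non-empty closed $G$-subspace $D\subset Z$.

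\subsection{Solution varieties}

\begin{defn}\label{defsol}
A \emph{solution variety} is an integral differential space $X$ of finite type over $R$ whose function field $L$ admits a differential $K$-embedding in $K'$. It is \emph{saturated} if every differential open immersion of $X$ in a solution variety, whose image meets all non-empty closed differential subspaces, is an isomorphism.
\end{defn}

\begin{thm}\label{main}
Let $X$ be a solution variety.
\begin{enumerate}
\item There are a quasi-homogeneous $G$-variety $Z$ and a differential open immersion $X\hookrightarrow P(Z)$ with full image. They are unique up to unique isomorphism. If $X$ is a scheme, so is $Z$.
\item The differential $K$-embeddings $L\hookrightarrow K'$ correspond to the base points $v\in Z$. The image of $L$ is $(K')^H$, where $H$ is the stabilizer of $v$.
\item For every $G$-variety $Z'$, the differential $R$-morphisms $X\to P(Z')$ correspond to the $G$-morphisms $Z\to Z'$.
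\item The closed differential subspaces of $X$ correspond to the closed $G$-subspaces of $Z$.
\item $X$ is flat and of finite presentation over $R$. \'Etale locally on $\Spec R$, it is an open subspace of $Z_R$.
\end{enumerate}
Moreover, $Z\mapsto P(Z)$ is an equivalence between the category of all quasi-homogeneous $G$-varieties and that of saturated solution varieties.
\end{thm}

\subsection{Subalgebras of the Picard--Vessiot field}
In the next statement, ``algebra'' means ``finitely generated $R$-subalgebra of $K'$ stable under the derivations''.

\begin{thm}\label{algebras}
\begin{enumerate}
\item The algebras $S$ are in bijection with the isomorphism classes of triples $(Z,v,X)$, where $(Z,v)$ is a quasi-homogeneous $G$-variety with a base point and $X=\Spec S$ is a full affine open subscheme of $P(Z)$. One has $S\subset R'$ if and only if $X=P(Z)$.
\item The differential ideals of $S$ correspond to the closed $G$-subschemes of $Z$. In particular, $S$ is simple if and only if $Z$ is homogeneous.
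\item All algebras with quotient field $(K')^H$ are simple if and only if $G/H$ is complete.
\item Let $G$ be connected and reductive. All algebras with quotient field $(K')^H$ have finitely many differential prime ideals if and only if $H$ is spherical, i.e.\ a Borel subgroup has a dense orbit in $G/H$.
\end{enumerate}
\end{thm}

Andr\'e's solution algebras are thus the algebras with saturated spectrum.

\subsection{Other Galois theories}
We prove Theorem \ref{main} for a \emph{Galois torsor} under any group scheme of finite type over any field (Theorems \ref{embedding} and \ref{general}). This covers Kolchin's strongly normal extensions, iterative differential equations with possibly non-reduced Galois group, and difference equations. When all the operators are automorphisms, saturation is automatic, with the following consequences.

\begin{cor}\label{difference}
Let $C$ be algebraically closed, of any characteristic.
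\begin{enumerate}
\item Consider a linear difference system over a field $K$ with an automorphism $\tau$ and constants $C$. Every finitely generated $K$-subalgebra of the total Picard--Vessiot ring which is stable under $\tau^{\pm1}$ lies in the Picard--Vessiot ring.
\item Let a smooth algebraic group act rationally on a reduced $C$-variety $X$. If the elements of a dense subgroup act by automorphisms of $X$, the action is regular.
\end{enumerate}
\end{cor}

Kraft \cite{Kr} proved (2) for affine $X$, and conjectured it for any $X$ when the whole group acts by automorphisms.

\subsection{Good reduction}
So far the linear equation was given over $R$, that is, without singularities on $\Spec R$. For solution varieties with geometrically integral generic fiber, this hypothesis can be removed.

\begin{thm}\label{reduction}
Let $R$ be as in \ref{setting}, and let $K'$ be any Picard--Vessiot or strongly normal extension of $K$, with group $G$ and torsor $\Sigma_K$. Let $X\to\Spec R$ be a surjective differential morphism of finite type, where $X$ is a separated integral scheme with function field $L\subset K'$. Assume that $K$ is algebraically closed in $L$, and that the conjugates of $L$ generate $K'$.

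Then $\Sigma_K$ extends to a simple differential $G$-torsor over $R$, and the conclusions of Theorem \ref{main} hold for $X$. If $G$ is linear, $K'$ is the Picard--Vessiot field of a finitely generated differential $R$-module.
\end{thm}

The assumption on the conjugates can always be met by shrinking $K'$.

\subsection{An application to transcendental number theory}
Beukers \cite{Be} proved that algebraic relations between values of $E$-functions satisfying a linear system lift to relations between the functions. Combined with his theorem, the correspondence gives a non-linear version.

\begin{cor}\label{lifting}
Let $R=\Qb[z,1/zT(z)]$, where $T$ is a non-zero polynomial. Let $f_1,\dots,f_m$ be quotients of $E$-functions such that $f_i'\in R[f_1,\dots,f_m]$ for all $i$. Let $\xi\in\Qb$ be a pole of no $f_i$, with $\xi T(\xi)\neq0$. Then every polynomial relation over $\Qb$ between the $f_i(\xi)$ is obtained by setting $z=\xi$ in a polynomial relation over $R$ between the $f_i$.
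\end{cor}

\section{Spaces with operators. Reminders and complements}

\subsection{}
Until the end of \S4, $C$ is an arbitrary field. We use freely that schematic images commute with flat base change, and that two morphisms of spaces are equal if they agree after composition with a dominant morphism.

Fix a set $\Gamma$ and, for each $\gamma\in\Gamma$, a finite-dimensional local $C$-algebra $B_\gamma$ with residue field $C$. A \emph{$\Gamma$-space} is a space $X$ over $C$ together with a $B_\gamma$-automorphism $\gamma$ of $X\otimes B_\gamma$ for each $\gamma$. No relations are imposed. Equivariant morphisms, stable subspaces, fiber products and $\Gamma$-rings have the obvious meaning. A function $a$ is \emph{constant} if $a\otimes1$ is fixed by every $\gamma$. Unless otherwise stated, $C$-varieties carry the identity operators, and an equivariant morphism to such a variety is called \emph{invariant}.

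\begin{exs}
A derivation $\partial$ is encoded by $1+\epsilon\partial$ over $C[\epsilon]/(\epsilon^2)$. For a generalized differential ring $d:R\to\Omega$, one takes all the derivations given by $\Omega^\vee$. An iterative derivation is encoded by the operators $\sum_{i<n}t^i\partial^{(i)}$ over $C[t]/(t^n)$, $n\geq 2$. An automorphism is the case $B_\gamma=C$.
\end{exs}

The schematic image of an equivariant morphism is stable, since its formation commutes with $\otimes B_\gamma$. So are the Fitting ideals of its relative differentials, if it is of finite type. An open subspace is stable as soon as the reductions of the $\gamma$ modulo the maximal ideals of the $B_\gamma$ preserve it. If $g$ is equivariant and dominant and $f\circ g$ is equivariant, then $f$ is equivariant.

\subsection{}
A non-empty $\Gamma$-space $T$ is \emph{simple} if its only stable closed subspaces are $\emptyset$ and $T$. The following lemma is a form of a classical one; see \cite{Ba} for differential schemes.

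\begin{lemma}\label{constants}
Let $T$ be simple, with ring of constant global functions $C$. Let $Y$ be a $C$-variety, and $U\subset Y\times T$ a stable quasi-compact open subspace which maps onto $Y$.
\begin{enumerate}
\item Every stable closed subspace of $U$ is the inverse image of a unique closed subspace of $Y$.
\item Every invariant morphism from $U$ to a $C$-variety $Y'$ factors uniquely through $Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Uniqueness holds because $U\to Y$ is faithfully flat and quasi-compact.

(1) Taking schematic closures, we may assume that $U=Y\times T$. The assertion is \'etale local on $Y$, so let $Y=\Spec A$. Let $I\subset A\otimes\sO_T$ be a stable quasi-coherent ideal. After dividing $A$ by $A\cap I$, we have $A\cap I=0$, and must prove that $I=0$.

Suppose not. Choose a basis $(e_i)$ of $A$, and a minimal finite set $J$ such that $I_J=I\cap\bigoplus_{i\in J}e_i\sO_T$ is non-zero. For $j\in J$, the $j$-th coordinate $I_J\to\sO_T$ is injective by minimality. Its image is a non-zero stable ideal, so it is an equivariant isomorphism. The preimage of $1$ has constant coordinates, and is therefore a non-zero element of $A\cap I$, a contradiction.

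(2) By (1), the graph in $U\times Y'$ is the inverse image of a closed subspace $D\subset Y\times Y'$. The projection $D\to Y$ is an isomorphism, since it becomes one over $U$.
\end{proof}

\subsection{}
The failure of an equivariant morphism to be \'etale is detected by a stable closed subspace. This requires some care, as simple differential rings need not be noetherian.

\begin{lemma}\label{defect}
Let $q:W\to V$ be an equivariant morphism of finite type. Let $V_0\to V$ be a flat dominant morphism of spaces, and $W_0=W\times_VV_0$. Assume that $W_0\to W$ is dominant and that $q_0:W_0\to V_0$ is \'etale.
\begin{enumerate}
\item If $q$ is not \'etale, there is a non-empty stable closed subspace $N\subset W$ such that $N\times_VV_0=\emptyset$ and $q$ is \'etale at no point of $N$.
\item If $q$ is \'etale and $q_0$ is an open immersion, then $q$ is an open immersion.
\end{enumerate}
\end{lemma}

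\begin{proof}
(1) If $\Omega_{W/V}\neq0$, define $N$ by $\Fitt_0\Omega_{W/V}$. Otherwise $q$ is unramified. \'Etale locally on $W$ and $V$, it is then a closed immersion $\Spec A/I\to\Spec A$ \cite[00UE]{St}. Over $V_0$ this immersion is \'etale, hence open. Thus
\[ \Spec A\times_VV_0=E_1\sqcup E_2, \]
where $I$ generates the zero ideal on $E_1$ and the unit ideal on $E_2$.

Let $I_i$ be the kernel of $A\to\sO(E_i)$. The two dominance assumptions give $I_1=I$ and $I_1\cap I_2=0$. Therefore $\Ann(I)=I_2$. This description shows that the formation of $\Ann(I)$ commutes with flat extensions of $A$. Hence the images of the $\Ann(I)$ in the $A/I$ define a quasi-coherent ideal of $\sO_W$: its stalk at a geometric point $w$ is the image of the annihilator of the kernel of $\sO^{sh}_{V,q(w)}\to\sO^{sh}_{W,w}$.

This ideal depends only on $q$, and its formation commutes with $\otimes B_\gamma$, so it is stable. It becomes the unit ideal on $W_0$. A point lies outside its zero locus $N$ exactly when $I$ vanishes near that point, that is, when $q$ is \'etale there.

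(2) The complement of the diagonal in $W\times_VW$ is \'etale over $V$. Its image is an open subset of $V$ with empty preimage in $V_0$, so it is empty. Hence $q$ is an \'etale monomorphism.
\end{proof}

\subsection{}\label{generic}
Let $T$ be simple and reduced, with finitely many irreducible components. Let $F$ be its ring of rational functions, and $\eta=\Spec F$. The operators extend to $F$, and $\eta\to T$ is a flat dominant monomorphism. Every non-empty $\Gamma$-space over $T$ dominates $T$. By flat base change, it follows that $\eta$ is simple, and that
\begin{equation}\label{star}
\text{every non-empty $\Gamma$-space over $T$ has a non-empty fiber over $\eta$.}
\end{equation}
We shall use Nagata's theorem in the form proved in \cite{CLO}: every $C$-variety is open in a proper one.

\begin{lemma}\label{extension}
Let $X$ be a $\Gamma$-space of finite type over $T$ such that $X_\eta\to X$ is dominant, and let $Z$ be a $C$-variety. Every invariant morphism $X_\eta\to Z$ extends uniquely to an invariant morphism $X\to Z$. If $X_\eta\to Z\times\eta$ is \'etale, or an open immersion, then so is $X\to Z\times T$.
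\end{lemma}

\begin{proof}
Embed $Z$ as an open subspace of a proper variety $\bar Z$. Let $W$ be the schematic image of $X_\eta$ in $X\times\bar Z$. Then $W\to X$ is equivariant and proper, and is an isomorphism over $\eta$. By Lemma \ref{defect} and \eqref{star}, it is an open immersion. Being proper and dominant, it is an isomorphism.

We obtain an invariant morphism $X\to\bar Z$. The inverse image of $\bar Z\setminus Z$ is empty by \eqref{star}. For the last assertion, apply Lemma \ref{defect} and \eqref{star} with $V=Z\times T$ and $V_0=Z\times\eta$.
\end{proof}

\section{Descent to the constants}

\subsection{}
In this section, $F$ is a simple $\Gamma$-ring with constants $C$ which is a finite product of fields and is geometrically reduced over $C$. Any differential field of characteristic $0$ is an example.

\begin{defn}
A $\Gamma$-variety $X$ over $F$ is \emph{quasi-constant} if it admits an equivariant open immersion in $Z_F$ for some $C$-variety $Z$.
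\end{defn}

Since $Z_F\to Z$ is open, one can always shrink $Z$ so that $X\to Z$ is surjective.

\begin{thm}\label{descent}
Let $f:U\to X$ be a dominant equivariant morphism of $\Gamma$-varieties over $F$. If $U$ is quasi-constant, then $X$ is quasi-constant. If moreover $C$ is algebraically closed and $X$ is a scheme, $Z$ can be taken to be a scheme.
\end{thm}

We first replace $f$ by a proper morphism. We then factor the latter into quotients by proper equivalence relations, and descend these one at a time.

\subsection{}
We need the following case of \cite[5.7.11]{RG}. Let $W\to V$ be a morphism of varieties which is an isomorphism over an open subspace $U\subset V$. Then there is a blow-up $\tilde V\to V$, with center disjoint from $U$, such that the strict transform of $W$ is an open subspace of $\tilde V$.

\begin{prop}\label{cover}
Under the assumptions of Theorem \ref{descent}, there is a proper dominant equivariant morphism $X'\to X$ with $X'$ quasi-constant.
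\end{prop}

\begin{proof}
Let $U$ be open in $Y_F$, with $Y$ proper. By Lemma \ref{constants}, the schematic closure of $U$ is defined over $C$. We may thus assume that $U$ is schematically dense in $Y_F$. Let $W\subset Y_F\times_FX$ be the schematic closure of the graph of $f$. Then $W\to Y_F$ is an isomorphism over $U$. Choose an ideal $J\subset\sO_{Y_F}$, equal to the unit ideal on $U$, such that the strict transform $\tilde W$ is open in the blow-up $\tilde Y$ of $J$.

The ideal $J$ need not be stable, so we blow up its \emph{content} $\mathfrak c\subset\sO_Y$ instead. This is the ideal generated, \'etale locally on $Y$, by the coordinates of the sections of $J$ in a $C$-basis of $F$. Its formation commutes with pull-back of ideals along morphisms of $C$-varieties. Let $Y'\to Y$ be the blow-up of $\mathfrak c$. Since $J\subset\mathfrak c_F$, we may view $U$ as a stable, schematically dense open subspace of $Y'_F$. Since $\mathfrak c\sO_{Y'}$ is invertible, we have
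\[ J\sO_{Y'_F}=\mathfrak c\,J', \]
where the ideal $J'$ has content $\sO_{Y'}$.

Let $V\supset U$ be the complement of the zero locus of $J'$. For every closed point $y\in Y'$, the image of $J'$ in the reduced ring $\kappa(y)\otimes F$ is non-zero. Therefore
\begin{equation}\label{meets}
\text{$V$ meets $D_F$ for every non-empty closed subspace $D\subset Y'$.}
\end{equation}

Let $X'\subset Y'_F\times_FX$ be the schematic closure of the graph of $f$. It is stable, and $X'\to X$ is proper and dominant. We show that $q:X'\to Y'_F$ is an open immersion.

The ideal $J\sO_V$ is invertible, so $V\to Y_F$ lifts to $\tilde Y$. Then $\tilde W\times_{\tilde Y}V$ is a closed subspace of $V\times_FX$ which projects isomorphically onto an open subspace of $V$. It contains the graph of $f$ as a schematically dense open subspace, so it equals $q^{-1}(V)$. Thus $q$ is an open immersion over $V$.

Suppose that $q$ is not \'etale. Let $N\subset X'$ be given by Lemma \ref{defect}, with $V_0=U$. The schematic image of $N$ in $Y'_F$ is non-empty, stable and disjoint from $V$. By Lemma \ref{constants} it has the form $D_F$, which contradicts \eqref{meets}. So $q$ is \'etale, and Lemma \ref{defect}(2) concludes the proof.
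\end{proof}

\subsection{}
In this subsection, spaces are of finite type over a noetherian ring. Let $\pi:X'\to X$ be proper, and let $\rho:X'\times_XX'\to X$ be the projection. We call $\pi$ \emph{effective} if the sequence
\begin{equation}\label{effective}
0\to\sO_X\to\pi_*\sO_{X'}\xrightarrow{\,p_1^*-p_2^*\,}\rho_*\sO_{X'\times_XX'}
\end{equation}
is exact. Such a morphism is surjective, and remains effective after flat base change. The next two lemmas are standard; the second goes back to Grothendieck \cite{Gr}.

\begin{lemma}\label{quotient}
An effective morphism $\pi$ is the coequalizer of $X'\times_XX'\rightrightarrows X'$ in the category of such spaces.
\end{lemma}

\begin{proof}
Let $\varphi:X'\to V$ satisfy $\varphi p_1=\varphi p_2$, and let $D$ be the schematic image of $X'$ in the fiber product of $X$ and $V$ over the base. Since $X'\to D$ is surjective, $D\to X$ is proper and injective on geometric points, hence finite. The direct image of $\sO_D$ is a subalgebra of $\pi_*\sO_{X'}$ killed by $p_1^*-p_2^*$, so it is $\sO_X$. Thus $D$ is the graph of a morphism $X\to V$. Uniqueness holds since $\pi$ is dominant.
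\end{proof}

\begin{lemma}\label{factor}
A proper dominant morphism $\pi:X'\to X$ is a finite composite of effective morphisms. If $\pi$ is equivariant, they can be chosen equivariant.
\end{lemma}

\begin{proof}
Define coherent $\sO_X$-algebras, all containing $\sO_X$, by
\[ \sA_0=\pi_*\sO_{X'},\qquad \sA_{i+1}=\ker(\sA_i\rightrightarrows\sA_i\otimes_{\sO_X}\sA_i), \]
and put $X_i=\Spec\sA_i$. The morphism $X'\to X_0$ is effective. So is $X_i\to X_{i+1}$, because $\sA_i\otimes_{\sA_{i+1}}\sA_i=\sA_i\otimes_{\sO_X}\sA_i$. The construction commutes with $\otimes B_\gamma$, so it preserves equivariance.

It remains to show that $\sA_i=\sO_X$ for large $i$. We may assume that $X$ is affine. The supports of the $\sA_i/\sO_X$ decrease, hence are eventually equal. If the limit support is non-empty, localize at one of its generic points. For large $i$, the modules $\sA_i/\sO_X$ then have finite non-zero length, so that $\sA_{i+1}=\sA_i$ for some such $i$. This says that $\sO_X\to\sA_i$ is an epimorphism of rings. A finite epimorphism is surjective, a contradiction.
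\end{proof}

\subsection{}
We now construct $Z$ by gluing general specializations of $X$, much as Weil glues translates of a birational model.

\begin{prop}\label{glue}
Let $\pi:X'\to X$ be an effective equivariant morphism of $\Gamma$-varieties over $F$. If $X'$ is quasi-constant, so is $X$. If $C$ is algebraically closed and $X$ is a scheme, $Z$ can be taken to be a scheme.
\end{prop}

\begin{proof}
Let $X'$ be open in $Z'_F$, with $X'\to Z'$ surjective. The subspace $X'\times_XX'$ of $X'\times Z'$ is stable. It is closed, being proper over $X'$. By Lemma \ref{constants}, there is a closed subspace $E\subset Z'\times Z'$ such that
\begin{equation}\label{relation}
\text{$X'\times_XX'$ is the inverse image of $E$ in $X'\times Z'$.}
\end{equation}

\emph{Specialization.} There is a finitely generated $C$-subalgebra $\Lambda\subset F$, containing the idempotents of $F$, such that $\pi$ comes from a proper morphism $\sX'\to\sX$ of spaces of finite type over $S=\Spec\Lambda$. We may assume that $\sX'$ is open in $Z'\times S$ and that \eqref{relation} holds for $\sX'\to\sX$. The morphism $\Spec F\to S$ is flat, and its image is the set of generic points. After replacing $S$ by a dense open subscheme, we may therefore assume that $\sX'\to\sX$ is effective.

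By generic flatness, we may also assume that the following are flat over $S$: the spaces $\sX'$ and $\sX'\times_\sX\sX'$, the direct images and higher direct images on $\sX$ of their structure sheaves, and the cokernel of $p_1^*-p_2^*$. Then the sequence \eqref{effective} commutes with every base change on $S$ and stays exact. So for each point $t$ of $S$ with values in a field, the fiber $\pi_t:X'_t\to X_t$ is effective and satisfies \eqref{relation}.

\emph{Gluing.} The morphism $\sX'\to Z'$ is surjective. Hence there are a finite extension $C_1/C$ and finitely many $t\in S(C_1)$ such that the open subspaces $X'_t$ cover $Z'_{C_1}$. By \eqref{relation}, if $(a,b)\in E$ and $a\in X'_s$, then $b\in X'_s$. Thus $X'_t\cap X'_s$ is a union of fibers of $\pi_t$. As $\pi_t$ is proper and surjective, it is the inverse image of an open subspace $X_{ts}\subset X_t$.

By Lemma \ref{quotient}, $X_{ts}$ and $X_{st}$ are quotients of $X'_t\cap X'_s$ by the same relation. They are thus canonically isomorphic, and the cocycle condition holds. The $X_t$ glue to an algebraic space $Z_1$ of finite type over $C_1$, and the $\pi_t$ glue to an effective morphism $\varpi:Z'_{C_1}\to Z_1$ whose equivalence relation is $E_{C_1}$. The diagonal of $Z_1$ becomes a closed immersion after the proper surjective base change $\varpi\times\varpi$. It is therefore a proper monomorphism, and $Z_1$ is separated.

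Lemma \ref{quotient}, applied over $C_1\otimes C_1$ and $C_1\otimes C_1\otimes C_1$, provides a descent datum on $Z_1$. Finite flat descent is effective for algebraic spaces. We obtain a $C$-variety $Z$ and an effective morphism $Z'\to Z$ with equivalence relation $E$.

\emph{Conclusion.} By \eqref{relation}, $X'$ is the inverse image of an open subspace of $Z_F$. By Lemma \ref{quotient}, that subspace is isomorphic to $X$. The immersion $X\to Z_F$ is equivariant because its composite with $\pi$ is. If $C$ is algebraically closed and $X$ is a scheme, then $C_1=C$ and we can take $\sX$ to be a scheme, so $Z$ is glued from schemes.
\end{proof}

Theorem \ref{descent} follows from Proposition \ref{cover}, Lemma \ref{factor} and Proposition \ref{glue}. \qed

\section{Solution varieties and quasi-homogeneous varieties}

\subsection{}
Let $R$ be a $\Gamma$-ring which is a domain, with quotient field $K$. Let $G$ be a group scheme of finite type over $C$.

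\begin{defn}
A \emph{Galois torsor} is a right $G$-torsor $\Sigma\to\Spec R$ for the fppf topology, with a $\Gamma$-structure, such that:
\begin{enumerate}
\item the projection and the action $\Sigma\times G\to\Sigma$ are equivariant;
\item $\Sigma$ is simple, and geometrically reduced over $C$;
\item the ring $F$ of rational functions on $\Sigma$ has constants $C$.
\end{enumerate}
\end{defn}

By flatness, the generic points of $\Sigma$ are those of $\Sigma_K$. Thus \ref{generic} applies to $T=\Sigma$ and $\eta=\Spec F$, and \S3 applies to $F$.

\begin{exs}
The torsor of \ref{setting} is a Galois torsor, with $F=K'$. Over a perfect field of constants, so is the spectrum of an iterative Picard--Vessiot ring \cite{Ma}. So is the spectrum of a difference Picard--Vessiot ring \cite[Ch.~1]{PS}, under its Galois group scheme; here $F$ may have several factors.

If $C$ is algebraically closed of characteristic $0$, a strongly normal extension $K'/K$ is the function field of a torsor over $K$ satisfying (1) and (3); see \cite{BB}, \cite[Ch.~VI]{Ko}. This torsor is simple. Indeed, by Lemma \ref{constants}, a non-empty stable closed subspace $D$ becomes $(D_0)_{K'}$ over $K'$, with $D_0\subset G$. A point of $D_0(C)$ then gives a translate of the generic point which lies in $D$.
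\end{exs}

Fix a Galois torsor. We define quasi-homogeneous varieties, $P(Z)$ and full open subspaces as in \ref{setting}. By descent, $P(Z)$ is a $\Gamma$-space, flat and of finite presentation over $R$, and $P(Z)\times_R\Sigma=Z\times\Sigma$.

Write $X_\Sigma=X\times_R\Sigma$. An open subspace $X\subset P(Z)$ is full if and only if $X_\Sigma\to Z$ is surjective. Indeed, the set-theoretic image of this morphism is open and $G$-stable. If $D_0$ is its reduced complement, the schematic image of $G\times D_0\to Z$ is a closed $G$-subspace with the same support as $D_0$.

\subsection{}
The next theorem does not require a dense orbit, so it also applies to varieties whose function fields have new constants.

\begin{thm}\label{embedding}
Let $X$ be a $\Gamma$-space of finite type over $R$ such that $X_K\to X$ is dominant. Assume that $X_F$ receives a dominant equivariant morphism from a quasi-constant variety over $F$.
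\begin{enumerate}
\item There are a $G$-variety $Z$ and an equivariant open immersion $X\hookrightarrow P(Z)$ with full image. If $C$ is algebraically closed and $X$ is a scheme, $Z$ is a scheme.
\item For any such immersion and any $G$-variety $Z'$, the equivariant $R$-morphisms $X\to P(Z')$ correspond bijectively to the $G$-morphisms $Z\to Z'$. In particular, the immersion is unique up to unique isomorphism.
\item $D\mapsto X\cap P(D)$ is a bijection from the closed $G$-subspaces of $Z$ to the stable closed subspaces of $X$.
\item If $B_\gamma=C$ for all $\gamma$, then $X=P(Z)$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) By Theorem \ref{descent}, $X_F$ is open in some $Z_F$, with $X_F\to Z$ surjective. The two morphisms $X_F\to X_K\times_K\Sigma_K\to X_\Sigma$ are dominant, by flat base change. By Lemma \ref{extension}, the immersion extends to an equivariant open immersion $X_\Sigma\hookrightarrow Z\times\Sigma$. Let $\mu:X_\Sigma\to Z$ be its first component.

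Apply Lemma \ref{constants}(2) to $G\times X_\Sigma\subset(G\times Z)\times\Sigma$. It gives a unique morphism $G\times Z\to Z$ such that
\[ g\cdot\mu(x,\sigma)=\mu(x,\sigma g^{-1}). \]
This is an action, since $\mu$ is faithfully flat. The immersion commutes with $G$, so it descends to an equivariant open immersion $X\hookrightarrow P(Z)$. Its image is full because $\mu$ is surjective.

(2) An equivariant $R$-morphism $X\to P(Z')$ amounts to an invariant morphism $\varphi:X_\Sigma\to Z'$ such that $\varphi(x,\sigma g^{-1})=g\cdot\varphi(x,\sigma)$. By Lemma \ref{constants}(2), $\varphi=\psi\circ\mu$ for a unique $\psi:Z\to Z'$. The identity satisfied by $\varphi$ says that $\psi$ is a $G$-morphism.

(3) The stable closed subspaces of $X$ correspond to those of $X_\Sigma$ which are also $G$-stable. By Lemma \ref{constants}(1), a stable closed subspace of $X_\Sigma$ is $\mu^{-1}(D)$ for a unique $D$. By faithful flatness, it is $G$-stable if and only if $D$ is.

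(4) The operators are automorphisms, so the reduced complement of $X_\Sigma$ in $Z\times\Sigma$ is stable. It therefore has the form $D\times\Sigma$, and $D$ is empty because $\mu$ is surjective.
\end{proof}

\subsection{}
In the present generality, a \emph{solution variety} is a $\Gamma$-space $X$ of finite type over $R$ which admits a dominant equivariant $R$-morphism $s:\eta\to X$. In the setting of \ref{setting}, this is Definition \ref{defsol}. Saturation is defined as there, with equivariant immersions and stable closed subspaces.

\begin{thm}\label{general}
\begin{enumerate}
\item Theorem \ref{embedding} applies to every solution variety $X$, and $Z$ is quasi-homogeneous. The formula $s(\sigma)=[\sigma,v]$ gives a bijection between the morphisms $s$ as above and the base points $v\in Z(C)$.
\item If $Z$ is quasi-homogeneous, every non-empty stable quasi-compact open subspace of $P(Z)$ is a solution variety.
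\item $P$ is an equivalence from quasi-homogeneous $G$-varieties to saturated solution varieties.
\end{enumerate}
\end{thm}

\begin{proof}
For $v\in Z(C)$, let $s_v:\Sigma\to P(Z)$ be the equivariant morphism $\sigma\mapsto[\sigma,v]$. After base change to $\Sigma$, it becomes the product of the orbit map $G\to Z$ with the identity of $\Sigma$.

(2) If $v$ is a base point, $s_v$ is thus dominant. Let $X$ be an open subspace as in the statement. Its preimage in $\eta$ is non-empty, stable, open and closed, so it is all of $\eta$. Hence $s_v$ induces a dominant morphism $\eta\to X$.

(1) The morphism $s$ factors through $X_K$, so $X_K\to X$ is dominant. Let $\Sigma^\circ\subset\Sigma_K$ be the domain of definition of the rational map given by $s$. The reductions of the operators commute with $s$, hence preserve $\Sigma^\circ$. So $\Sigma^\circ$ is stable, and $\Sigma^\circ\to X_K$ is equivariant and dominant. The tautological point $\eta\to\Sigma$ gives an equivariant isomorphism $\Sigma_K\otimes_KF\cong G_F$. Thus $\Sigma^\circ\otimes_KF$ is quasi-constant and dominates $X_F$, and Theorem \ref{embedding} applies.

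The morphism $\eta\to Z$, $\sigma\mapsto\mu(s(\sigma),\sigma)$, is invariant. By Lemma \ref{constants}(2), it is given by a point $v\in Z(C)$, the unique one for which $s=s_v$ on $\eta$. Let $D$ be the schematic image of the orbit map of $v$. Then $s$ factors through $X\cap P(D)$, which is therefore equal to $X$. So $D=Z$ by \ref{embedding}(3), and $v$ is a base point. Every base point occurs, by the proof of (2).

(3) The functor $P$ is fully faithful by \ref{embedding}(2). If $X$ is saturated, then $X=P(Z)$, because the stable closed subspaces of $P(Z)$ are the $P(D)$.

Conversely, let $P(Z)$ be open in a solution variety $X_1$ and meet all its non-empty stable closed subspaces. Embed $X_1$ as a full open subspace of $P(Z_1)$. Then $P(Z)$ is full in $P(Z_1)$, so it equals $P(Z_1)$ by uniqueness. Hence $P(Z)=X_1$.
\end{proof}

\section{Extension of the torsor of solutions}

\subsection{}
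In this section $R$ is as in \ref{setting} and the operators are derivations, so that all open subspaces are stable. We apply \ref{generic} with $T=\Spec R$.

\begin{lemma}\label{fibers}
Let $X$ be a separated integral differential $R$-scheme of finite type.
\begin{enumerate}
\item If $D\neq X$ is a closed differential subscheme, then $X\setminus D$ is dense in every fiber of $X\to\Spec R$.
\item Let $X\to Q$ be an invariant morphism to an affine $C$-variety. If $X_K\to Q_K$ is smooth, so is $X\to Q_R$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By semicontinuity, every component of a fiber of $X$ has dimension at least $\dim X_K$. It suffices to prove that the fibers of $D$ have dimension at most $e=\dim D_K$. We use induction on $e$.

By \eqref{star}, $D_K$ meets every non-empty open subset of $D$; this settles the case $D_K=\emptyset$. Minimal primes of a differential $\mathbb Q$-algebra are differential, so we may assume that $D$ is integral. The ideal $\Fitt_e\Omega_{D/R}$ defines a closed differential subscheme whose generic fiber has dimension less than $e$. Outside this subscheme, $\Omega_{D/R}$ is locally generated by $e$ elements, and the fibers have dimension at most $e$.

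(2) Let $d$ be the relative dimension of $X_K\to Q_K$, and $\Omega=\Omega_{X/Q_R}$. Then $\Fitt_{d-1}\Omega=0$ since $X$ is integral, and $\Fitt_d\Omega=\sO_X$ by \eqref{star}. So $\Omega$ is locally free of rank $d$. Working locally, choose a basis $dx_1,\dots,dx_d$, and replace each derivation $\partial$ of $X$ by
\[ \partial-\sum_i\partial(x_i)\frac{\partial}{\partial x_i}. \]
This is another differential structure over $R$, for which $X\to Q\times\mathbb A^d$ is invariant. The morphism $X\to(Q\times\mathbb A^d)_R$ is \'etale over $K$, hence \'etale by Lemma \ref{extension}.
\end{proof}

\subsection{}
We recover the torsor from a fiber power of $X$.

\begin{prop}\label{torsor}
Under the assumptions of Theorem \ref{reduction}, $\Sigma_K$ is the generic fiber of a Galois torsor over $R$.
\end{prop}

\begin{proof}
Let $d=\dim X_K$. Remove from $X$ the zero locus of $\Fitt_d\Omega_{X/R}$. By Lemma \ref{fibers}, $X$ is now smooth and still surjective over $R$. By Theorem \ref{general} over $K$, $X_K$ is a full open subspace of some $P(Z)$. Since $X_K$ is geometrically integral, $Z$ is integral. An element of $G$ acting trivially on $Z$ fixes all conjugates of $L$, so the action is faithful.

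Let $n>\dim G$. The pairs $(g,z)\in(G\setminus\{1\})\times Z^n$ with $gz=z$ form a variety of dimension at most $\dim G+n(d-1)<nd$. So $G$ acts freely on a dense $G$-stable open subset $Z^\circ\subset Z^n$. After shrinking, $Z^\circ$ is a $G$-torsor over an affine variety $Q$.

The fiber power $X^n$ is smooth and surjective over $R$, with integral generic fiber, so it is integral. Let $X^\circ$ be the complement in $X^n$ of the closure of $X_K^n\cap P(Z^n\setminus Z^\circ)$. It maps onto $\Spec R$ by Lemma \ref{fibers}(1). The invariant morphism $X^\circ_K\subset P(Z^\circ)\to Q$ extends to $X^\circ$ by Lemma \ref{extension}, and $X^\circ\to Q_R$ is smooth by Lemma \ref{fibers}(2).

The image of $X^\circ$ in $Q_R$ is thus open and meets every fiber. As $Q(C)$ is dense in each fiber, the images of the smooth $R$-schemes $X^\circ_q$, for $q\in Q(C)$, cover $\Spec R$. Let $U$ be a finite disjoint union of these which still covers $\Spec R$. Each $Z^\circ_q$ is isomorphic to $G$, and $P(G)=\Sigma_K$. We thus have a differential morphism $u:U_K\to\Sigma_K$.

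Define an invariant morphism $\delta:U_K\times_KU_K\to G$ by $u(x)\delta(x,y)=u(y)$. By Lemma \ref{extension} it extends to $U\times_RU$, where it is still a cocycle. It defines a $G$-torsor $\Sigma$ over $R$ with generic fiber $\Sigma_K$. Since $\delta$ is invariant, the derivations of $U\times G$ descend to $\Sigma$, and they extend those of $\Sigma_K$. Finally, $\Sigma$ is flat over $R$, hence integral. It is simple by \eqref{star}, because $\Sigma_K$ is.
\end{proof}

\section{Proofs of the statements of \S1}

\subsection{Proof of Theorem \ref{main}}
Items (1), (3), (4), the bijection in (2) and the equivalence of categories follow from Theorems \ref{embedding} and \ref{general}. The orbit of $v$ is a dense open subspace $G/H\subset Z$. So $L$ is the function field $(K')^H$ of $P(G/H)=\Sigma/H$. Item (5) holds because the smooth surjection $\Sigma\to\Spec R$ has sections \'etale locally.

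\subsection{Proof of Theorem \ref{algebras}}
The bijection in (1), and item (2), follow from Theorems \ref{main} and \ref{general}(2). If $X=P(Z)$, then $s_v$ maps all of $\Sigma$ to $X$, so $S\subset R'$. Conversely, if $S\subset R'$, then $\Spec S$ is the twisted form of an affine $G$-variety by \cite[\S\S2.5, 3.2]{A2}, and $X=P(Z)$ by uniqueness.

(3) If $G/H$ is complete, it is closed in $Z$, so $Z=G/H$. Otherwise, by Chevalley's theorem, $G/H$ is a non-closed orbit in the projective space of a $G$-module. Let $Z$ be its closure. An affine open subscheme of $P(Z)$ which meets $P(Z\setminus(G/H))$ gives an algebra which is not simple.

(4) The subgroup $H$ is spherical if and only if every equivariant open embedding of $G/H$ in an integral separated scheme of finite type has finitely many orbits (\cite{Ak}, \cite[\S25]{Ti}). If this holds, $Z$ has finitely many reduced closed $G$-subschemes. The differential primes of $S$ correspond to such subschemes, so they are finite in number.

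Otherwise, take an embedding $Z$ with infinitely many orbits. We may assume that it is normal. By Sumihiro's theorem \cite{Su}, it is covered by $G$-stable open subsets which embed equivariantly in projective spaces of $G$-modules. Hence $P(Z)$ is a scheme. The $P(D)$, for $D$ an orbit closure, are infinitely many integral closed differential subschemes. Some member of a finite affine open cover of $P(Z)$ meets infinitely many of them.

\subsection{Proof of Corollary \ref{difference}}
(1) The spectrum $X$ of the subalgebra is a solution variety. By \ref{embedding}(4) it equals $P(Z)$, so $\eta\to X$ extends to $s_v:\Sigma\to X$.

(2) Let $G$ be the group, $\rho$ the rational action, and $\Gamma$ the dense subgroup. Let $\Gamma$ act on $\Sigma=G$ by left translations. Every orbit is dense, so $\Sigma$ is a Galois torsor over $R=C$. Give $X$ its $\Gamma$-action, and let $Y$ be the same variety with trivial action.

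The birational map $(g,y)\mapsto(g,\rho(g,y))$ from $\Sigma\times Y$ to $\Sigma\times X$ is equivariant. Its domain is stable, and the generic fiber of this domain is a quasi-constant variety dominating $X_F$. By Theorem \ref{embedding}, $X=P(Z)$. The isomorphism $P(Z)\to Z$, $[g,z]\mapsto gz$, gives a regular action of $G$ on $X$ extending that of $\Gamma$. It agrees with $\rho$ since $\Gamma\times X$ is dense in $G\times X$.

\subsection{Proof of Theorem \ref{reduction}}
Proposition \ref{torsor} gives the torsor $\Sigma$, for which $X$ is a solution variety, and the proof of Theorem \ref{main} applies. If $G$ is linear, choose a faithful $G$-module $V$. By descent, $M=(\sO(\Sigma)\otimes V)^G$ is a finitely generated projective differential $R$-module, and $M\otimes_R\sO(\Sigma)\cong V\otimes\sO(\Sigma)$. Since $G$ is closed in $GL(V)$, the coefficients of this isomorphism and of its inverse generate $\sO(\Sigma)$. So $\sO(\Sigma)$ is the Picard--Vessiot algebra of $M$.

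\subsection{Proof of Corollary \ref{lifting}}
We use two results on $E$-functions. First, each of them is annihilated by a differential operator with no singularity outside $0$ and $\infty$ \cite[\S4]{A1}. Second, if a vector of $E$-functions satisfies a linear system over $R$, every homogeneous relation over $\Qb$ between its values at $\xi$ is the specialization of a homogeneous relation over $\Qb[z]$ \cite[Theorem 1.3]{Be}. Adjoining the function $1$ removes the homogeneity condition.

Write $f_i=g_i/h_i$ with $E$-functions $g_i,h_i$. Let $M$ be the $R$-module spanned by these and all their derivatives, and let $A\subset\Qb((z))$ be the $R$-algebra generated by $M$. By the first result $M$ is finitely generated, so it has a basis consisting of $E$-functions. By the second, the kernel of evaluation at $\xi$ on $A$ is $(z-\xi)A$.

Dividing $g_i$ and $h_i$ by powers of $z-\xi$ in $A$, we find $h\in A$ with $h(\xi)\neq0$ such that
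\[ S=R[f_1,\dots,f_m]\subset A_1=A[1/h]. \]
The kernel of evaluation on $A_1$ is $(z-\xi)A_1$.

The quotient field of $A$ has constants $\Qb$, so it embeds in the Picard--Vessiot field of $M$ \cite[1.2.2]{A2}. By Theorem \ref{main}, $\Spec A_1\to\Spec S$ is the restriction of $P(Z_1)\to P(Z)$, for a $G$-morphism $Z_1\to Z$ which preserves base points and is therefore dominant. The quotient field of $A$ consists of meromorphic functions on $\mathbb C$, so $\Qb(z)$ is algebraically closed in it. Hence $Z_1$ and $Z$ are integral.

A point of $\Sigma$ above $\xi$ identifies the fibers at $\xi$ of $\Spec A_1$ and $\Spec S$ with non-empty open subschemes of $Z_1$ and $Z$. It follows that $S/(z-\xi)\to A_1/(z-\xi)$ is injective, so the kernel of evaluation on $S$ is $(z-\xi)S$. If now $\Phi$ is a polynomial over $\Qb$ with $\Phi(f(\xi))=0$, then $\Phi(f)=(z-\xi)\Psi(f)$ for some polynomial $\Psi$ over $R$. The required relation is $\Phi-(z-\xi)\Psi$.

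\subsection{Final remarks}
(1) Finite generation as an algebra cannot be weakened to finite generation as a differential algebra. In the Airy example, with $K=C(z)$, the differential $K$-algebra generated by $w$ is $S=K\oplus wK[u,w]$. Let $\sO$ be the local ring of $S\otimes_KK'$ at the maximal ideal $wK'[u,w]$.

View $u,w$ as affine coordinates on $\PP^2_{K'}$, where $\PP^2$ is the projective completion of the plane of solutions. Every element of $\sO$ is regular along the line at infinity $w=0$, except possibly at the point $u=\infty$. That point is not defined over $C$, since its coordinates are two independent solutions. A constant of $\sO$ is a rational function on $\PP^2$ over $C$. Its polar curve, if non-empty, would meet the line at infinity in a $C$-point. So the constants of $\sO$ reduce to $C$.

If $\Spec(S\otimes_KK')$ were a differential open subscheme of $Z_{K'}$ for some $C$-scheme $Z$, then $\sO$ would be a localization of the $K'$-algebra generated by its constants. This is impossible, since $\sO\ne K'$.

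(2) In Theorem \ref{reduction}, one cannot drop the assumption that $K$ is algebraically closed in $L$. For $z=y^3-3y$, the scheme $\Spec C[y,1/(y^2-1)]$ is \'etale and surjective over $\Spec C[z]$, whereas the Galois closure of $C(y)/C(z)$ ramifies at $z=\pm2$.

(3) In \S4 the Galois torsor is part of the data. We do not address its existence when $C$ is not algebraically closed, and we do not treat non-invertible difference operators.

\end{document}
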